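# Memoryless first-cycle games and ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminof and Rubin showed that first-cycle games are memoryless determined if the cycle property is closed under cyclic permutations and both it and its complement are closed under concatenation. We prove that these properties are exactly the sets of words that exceed 1 in a bi-invariant order on a free group. This proves a conjecture of Kozachinskiy on bi-positional winning conditions. We then prove a dichotomy for all cycle properties. Either the property has this form on words of length at least two, and all its games are memoryless determined, or each player needs exponential memory and solving the games is PSPACE-hard.

## 1. Introduction

### Setting

We use the model of [1]. Let $U$ be a nonempty set of labels. An *arena* is a finite directed graph without dead ends or parallel edges. Each vertex belongs to Player 0 or Player 1, and each edge carries a label from $U$. Self-loops are allowed.

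A *cycle property* is a set $Y\subseteq U^+$. In the *first-cycle game* for $Y$, the owner of the current vertex moves a token along an edge, until some vertex is repeated. Player 0 wins if the labels of the resulting cycle, read from the repeated vertex, form a word in $Y$. Otherwise Player 1 wins. The family of these games is $\mathrm{FCG}(Y)$.

The memory of a strategy is the least number of states of a Moore machine that reads the vertices of the play and implements the strategy. A game is *uniformly memoryless determined* if each player has one memoryless strategy that wins from all of that player's winning vertices. Let $\mu_p(n)$ be the least $k$ such that, in games of $\mathrm{FCG}(Y)$ with at most $n$ vertices, Player $p$ can win with memory at most $k$ from each vertex from which he can win.

Call $Y$ *balanced* if it is closed under cyclic permutations and both $Y$ and $U^+\setminus Y$ are closed under concatenation. A *bi-order* on a group is a total order invariant under left and right multiplication. We regard $U^+$ as a subset of the free group $F(U)$.

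### Previous results

The main result of Aminof and Rubin is the following.

**Theorem AR** ([1, Theorems 4 and 5]; full version [2]). *If $Y$ is balanced, then every game in $\mathrm{FCG}(Y)$ is uniformly memoryless determined.*

The journal version [2] also gives a necessary and sufficient condition for all games in $\mathrm{FCG}(Y)$ to be memoryless determined, so the existence of a characterisation is not itself new here.

Lower bounds were known for particular properties. Aminof and Rubin gave games requiring factorial memory, and a property whose games are PSPACE-complete. Żyndul [4] recently proved PSPACE-completeness and exponential memory bounds for games decided by length modulo $k$.

Kozachinskiy [3] connected balanced sets with games of infinite duration. Call $W\subseteq U^\omega$ *bi-positional* if both players have memoryless optimal strategies on all finite edge-labelled arenas, with parallel edges allowed. For finite $U$, he proved that the balanced sets are exactly the sets $\{w:w^\omega\in W\}$ with $W$ prefix-independent and bi-positional.

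He also introduced *energy conditions over totally ordered groups*. Here labels are mapped into a bi-ordered group, and a play is winning if its sequence of partial products has an infinite decreasing subsequence. He conjectured that every prefix-independent bi-positional condition agrees with such a condition on periodic words [3, Conjecture 2].

### New results

**Theorem A.** *Let $\Sigma$ be any alphabet. A set $P\subseteq\Sigma^+$ is balanced if and only if there is a bi-order on $F(\Sigma)$ such that $P=\{w\in\Sigma^+:w>1\}$.*

**Corollary** (Kozachinskiy's conjecture). *Every prefix-independent bi-positional winning condition over a finite alphabet agrees on periodic words with an energy condition over a totally ordered group.*

*Proof.* By [3, Section 6], the set $\{w:w^\omega\in W\}$ is balanced, and an energy condition contains $w^\omega$ exactly when the value of $w$ is below the identity. Apply Theorem A and reverse the order. ∎

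Call $Y$ *tame* if it agrees with some balanced set on all words of length at least two, and *wild* otherwise.

**Theorem B.** *For every cycle property $Y$ and each player $p$, the following are equivalent.*

1. *There is a bi-order on $F(U)$ such that $w\in Y\iff w>1$ for all $w\in U^+$ with $|w|\ge2$.*
2. *$Y$ is tame.*
3. *Every game in $\mathrm{FCG}(Y)$ is uniformly memoryless determined.*
4. *$\mu_p(n)=1$ for all $n$.*
5. *$\liminf_{n\to\infty}\frac1n\log\mu_p(n)=0$.*

Thus subexponential memory for one player already forces memoryless determinacy for both. No closure or computability assumption is made on $Y$.

**Theorem C.** *If $Y$ is wild, then solving $\mathrm{FCG}(Y)$ is PSPACE-hard under polynomial-time Turing reductions, already over a fixed finite set of labels.*

*If $U$ is finite and $Y$ is decidable in polynomial time, then solving $\mathrm{FCG}(Y)$ is PSPACE-complete under many-one reductions when $Y$ is wild, and lies in $\Sigma_2^{\mathrm P}\cap\Pi_2^{\mathrm P}$ when $Y$ is tame.*

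Section 2 proves Theorem A. Its only external ingredient is the classical fact that free groups admit bi-orders (see [8]). Sections 3–5 prove Theorems B and C.

## 2. Balanced sets come from ordered groups

### 2.1 Sign functions

A *sign function* on a monoid $M$ is a map $\sigma:M\to\{-1,0,1\}$ with $\sigma(1)=0$ such that

- **(S1)** $\sigma(xy)=\sigma(yx)$;
- **(S2)** $\sigma(xy)=\operatorname{sign}(\sigma(x)+\sigma(y))$ whenever $\sigma(x)\sigma(y)\ge0$.

We call elements positive, neutral or negative according to their sign. If $\sigma$ is a sign function, so is $-\sigma$. A balanced set $P\subseteq\Sigma^+$ gives a sign function on $\Sigma^*$ that equals $1$ on $P$ and $-1$ on $\Sigma^+\setminus P$.

An *ordered monoid* is a monoid with a total order such that $x\le y$ implies $sxt\le syt$. Write $\operatorname{sgn}x=1,0,-1$ according as $x>1$, $x=1$, $x<1$. This map always satisfies (S2). Call the ordered monoid *cyclic* if it also satisfies (S1).

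The first lemma compares elements by their continuations, a standard device in the study of positionality [5, 6].

**Lemma 1.** *For every sign function $\sigma$ on $M$ there is a homomorphism $\pi$ from $M$ onto a cyclic ordered monoid such that $\sigma=\operatorname{sgn}\circ\pi$.*

*Proof.* Put $x\preceq y$ if $\sigma(xt)\le\sigma(yt)$ for all $t\in M$. By (S1), this preorder is compatible with multiplication on both sides.

Suppose it is not total, say $\sigma(xs)>\sigma(ys)$ and $\sigma(yt)>\sigma(xt)$. Then $\sigma(xs),\sigma(yt)\ge0$ and $\sigma(ys),\sigma(xt)\le0$. Hence
$$\sigma(xs\cdot yt)\ \ge\ \sigma(xs)\ >\ \sigma(ys)\ \ge\ \sigma(sy\cdot tx),$$
which contradicts (S1).

By (S2), $\sigma(x)\ge0$ implies $1\preceq x$. The converse follows by taking $t=1$. Likewise $\sigma(x)\le0$ if and only if $x\preceq1$. The quotient of $M$ by the equivalence associated with $\preceq$ therefore has the required properties. ∎

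The main step is to adjoin an inverse for one letter.

**Proposition 2.** *Let $\sigma$ be a sign function on $\Sigma^*$, let $c\in\Sigma$, and let $d$ be a new letter. Then $\sigma$ extends to a sign function $\tau$ on $(\Sigma\cup\{d\})^*$ with $\tau(cd)=0$.*

If some word $cw$ is neutral, define $\tau$ by substituting $w$ for $d$ and applying $\sigma$. So in Sections 2.2–2.4 we assume that **no word in $c\Sigma^*$ is neutral**. We may also replace $\sigma$ by $-\sigma$.

We first invert $c$ up to an idempotent error $e$. We then identify the words whose sign is decided by this error, and give them a new sign recursively. The use of idempotents is inspired by Jenei's representation of commutative involutive residuated chains [7]. The recursive rule imitates the lexicographic order on a wreath product with $\mathbb Z$.

### 2.2 An inverse up to an idempotent

**Lemma 3.** *After possibly replacing $\sigma$ by $-\sigma$, there are a cyclic ordered monoid $S$, a homomorphism $h:(\Sigma\cup\{d\})^*\to S$ and an element $e\in S$ such that $\sigma=\operatorname{sgn}\circ h$ on $\Sigma^*$ and*
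$$e>1,\qquad e^2=e,\qquad e\,h(c)=h(c),\qquad h(d)\,e=h(d),\qquad h(cd)=e. \tag{1}$$

*Proof.* Let $R=c\Sigma^*$. Consider the statement

> (†) For every negative $q\in R$ there is a positive $p\in R$ such that $pq$ is negative.

If (†) fails, there is a negative $q\in R$ such that $pq$, and hence $qp$, is positive for every positive $p\in R$. Then (†) holds for $-\sigma$. So we may assume (†).

Let $M$ be the monoid of nonempty subsets of $\Sigma^*$ under concatenation, and put $\hat\sigma(X)=\min_{x\in X}\sigma(x)$. This is a sign function on $M$. Indeed, (S1) is immediate. If $\hat\sigma(X),\hat\sigma(X')\ge0$, then $\sigma(xx')=\max(\sigma(x),\sigma(x'))$ for all $x\in X$ and $x'\in X'$, so $\hat\sigma(XX')=\max(\hat\sigma(X),\hat\sigma(X'))$. If both values are at most $0$ and one is $-1$, then a product of two minimisers is negative. This proves (S2).

Let $\pi:M\to S$ be the quotient constructed in Lemma 1, and put $h(w)=\pi(\{w\})$ for $w\in\Sigma^*$. Let $Z=\{w:\sigma(cw)=1\}$ and $E=cZ$. These sets are nonempty, since either $c$ is positive or (†) applies to $q=c$. Put $e=\pi(E)$. Then $e>1$.

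For every $T\in M$ we have $\hat\sigma(EcT)=\hat\sigma(cT)$. When the right side is $1$, this follows from (S2). When it is $-1$, it follows from (†). It is never $0$. Thus $e\,h(c)=h(c)$.

Since $e=h(c)\pi(Z)$, it follows that $e^2=e$. Setting $h(d)=\pi(Z)e$ gives the remaining identities. ∎

### 2.3 Critical sites

Fix $S,h,e$ as in Lemma 3. Words are now over $\Sigma\cup\{d\}$. The set $eSe$ is a monoid with identity $e$, and
$$X\in eSe,\ X\ge1\quad\Longrightarrow\quad X=Xe\ge e. \tag{2}$$

A *site* of a word $w$ is an occurrence of $c$ or $d$. A site $j$ determines a *cut* $w=w'w''$, placed immediately before the letter if it is $c$, and immediately after it if it is $d$. By (1), a factor $e$ can be inserted on that side of the letter without changing a product. In particular $h(w)=h(w')\,e\,h(w'')$. Define
$$w\langle j\rangle=e\,h(w'')\,h(w')\,e .$$
Since $S$ is cyclic,
$$\operatorname{sgn}w\langle j\rangle=\operatorname{sgn}h(w). \tag{3}$$
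Call $j$ *critical* if $w\langle j\rangle=e$, and let $K(w)$ be the set of critical sites of $w$.

We identify the sites of $uv$, and those of $vu$, with the disjoint union of the sites of $u$ and the sites of $v$. If $j$ is a site of $u$ with cut $u=u'u''$, then
$$(uv)\langle j\rangle=(vu)\langle j\rangle=e\,h(u'')\,h(v)\,h(u')\,e. \tag{4}$$
Consequently $K(uv)=K(vu)$.

**Lemma 4.** *If $K(w)\ne\emptyset$, then $h(w)>1$ and $h(w)$ is idempotent.*

*Proof.* The inequality follows from (3). Cutting at a critical site gives $h(w)=aeb$ with $ebae=e$. Hence $h(w)^2=a(ebae)b=h(w)$. ∎

**Lemma 5.** *If some site of $u$ is critical in both $u$ and $uv$, then the sites of $u$ that are critical in $uv$ are exactly those in $K(u)$.*

*Proof.* Let $j$ be critical in both words, and let $k$ be another site of $u$. If their cuts coincide, then $k$ is also critical in both words.

Otherwise, the two cuts split $u$ as $u_1u_2u_3$ with $u_2$ nonempty. Put
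$$x=e\,h(u_2)\,e,\qquad y=e\,h(u_3u_1)\,e,\qquad y'=e\,h(u_3vu_1)\,e .$$
The values $u\langle\cdot\rangle$ at the earlier and later cut are $xy$ and $yx$. The corresponding values of $(uv)\langle\cdot\rangle$ are $xy'$ and $y'x$.

Suppose $j$ has the earlier cut. Then $y$ and $y'$ are both right inverses of $x$ in $eSe$. If $k$ is critical in either word, then $x$ also has a left inverse, which forces $y=y'$. So $k$ is critical in both words. If $j$ has the later cut, exchange left and right in this argument. ∎

**Lemma 6.**

- **(a)** *If $h(u),h(v)\ge1$, then the part of $K(uv)$ lying in $u$ is either empty or equal to $K(u)$. The same holds for $v$.*
- **(b)** *If $K(u)\ne\emptyset$, and either $K(v)\ne\emptyset$ or $h(v)=1$, then $K(uv)\ne\emptyset$.*
- **(c)** *If $K(u)\ne\emptyset$, $h(v)<1$ and $h(uv)\ge1$, then $K(uv)=K(u)$.*

*Proof.* (a) For a site $j$ of $u$, equations (2)–(4) give $e\le u\langle j\rangle\le(uv)\langle j\rangle$. So if $j$ is critical in $uv$, it is critical in $u$, and Lemma 5 applies. The statement for $v$ follows by symmetry.

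(b) We may assume $1\le h(v)\le h(u)$, by Lemma 4 and by exchanging $u$ and $v$ if necessary when both have critical sites. Cut $u$ at some $j\in K(u)$, so that $h(u)=aeb$ and $ebae=e$. Then
$$e=ebae\ \le\ eb\,h(v)\,ae\ \le\ eb\,(aeb)\,ae=e .$$
By (4), $j\in K(uv)$.

(c) For $j\in K(u)$, equations (2)–(4) give $e\le(uv)\langle j\rangle\le u\langle j\rangle=e$. By Lemma 5, the part of $K(uv)$ lying in $u$ equals $K(u)$.

It remains to exclude the sites of $v$. Write $A=h(u)$ and $B=h(v)$. Cyclicity gives $BA\ge1$, and $A$ is idempotent, so $BA=(BA)A\ge A$. Since $B<1$, also $BA\le A$. Thus $BA=A$.

Let $k$ be a site of $v$, and write $B=aeb$ according to its cut. Then
$$v\langle k\rangle\cdot(uv)\langle k\rangle=(ebae)(ebAae)=eb\,BA\,ae=ebAae=(uv)\langle k\rangle .$$
If $(uv)\langle k\rangle=e$, this gives $v\langle k\rangle=e$. That contradicts Lemma 4, because $h(v)<1$. ∎

### 2.4 Proof of Proposition 2

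**Definition of $\tau$.** Let $K$ be any set of sites of $w$. Write
$$w=w_0s_1w_1\cdots s_kw_k,$$
where $s_1,\dots,s_k$ are the letters at the sites in $K$. The *level* of $w_i$ is the number of $c$'s minus the number of $d$'s among $s_1,\dots,s_i$. Let $\Delta(w,K)$ be the level of $w_k$. For $m\in\mathbb Z$, let $w[K,m]$ be the concatenation, in order, of the $w_i$ of level $m$. Only finitely many of these words are nonempty. If $K\neq\emptyset$, all of them are shorter than $w$.

Once $\tau$ is defined on these words, put
$$
\Lambda(w,K)=
\begin{cases}
\operatorname{sign}\Delta(w,K)&\text{if }\Delta(w,K)\ne0,\\
\tau(w[K,m])&\text{if }\Delta(w,K)=0\text{ and }m\text{ is largest with }\tau(w[K,m])\ne0,\\
0&\text{if }\Delta(w,K)=0\text{ and there is no such }m.
\end{cases}
$$
Define $\tau$ by recursion on length:
$$
\tau(w)=\begin{cases}\operatorname{sgn}h(w)&\text{if }K(w)=\emptyset,\\ \Lambda(w,K(w))&\text{otherwise.}\end{cases}
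$$
The empty word gets sign $0$. For every $w$,
$$\Lambda(w,\emptyset)=\Lambda(w,K(w))=\tau(w). \tag{5}$$
If a set $K$ of sites of $uv$ has parts $K_u$ in $u$ and $K_v$ in $v$, then
$$
\begin{aligned}
\Delta(uv,K)&=\Delta(u,K_u)+\Delta(v,K_v),\\
(uv)[K,m]&=u[K_u,m]\;v[K_v,\,m-\Delta(u,K_u)].
\end{aligned} \tag{6}
$$

**$\tau$ extends $\sigma$.** Let $w\in\Sigma^*$. If $K(w)=\emptyset$, then $\tau(w)=\sigma(w)$ by Lemma 3. Otherwise every critical site is a $c$, so $\Delta(w,K(w))>0$ and $\tau(w)=1$. In that case $\sigma(w)=1$ by Lemma 4.

**$\tau(cd)=0$.** By (1), both sites of $cd$ are critical. So $\Delta=0$, and all the words $(cd)[K(cd),m]$ are empty.

**Axiom (S1).** We use induction on $|uv|$. Let $K=K(uv)=K(vu)$. If $K=\emptyset$, use cyclicity of $S$. Otherwise $\Delta(uv,K)=\Delta(vu,K)$, and we are done unless this number is $0$.

If it is $0$, then (6) shows that $(vu)[K,m-\Delta(u,K_u)]$ is a cyclic permutation of $(uv)[K,m]$ for every $m$. By induction these two words have the same sign. Shifting all levels by a constant does not change $\Lambda$, so $\tau(uv)=\tau(vu)$.

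**Axiom (S2).** Again use induction on $|uv|$, and assume $\tau(u)\tau(v)\ge0$. Let $K=K(uv)$, with parts $K_u$ and $K_v$.

*Claim. If $K\ne\emptyset$, $K_u\in\{\emptyset,K(u)\}$ and $K_v\in\{\emptyset,K(v)\}$, then (S2) holds for $u,v$.*

By (5), $\tau(u)=\Lambda(u,K_u)$ and $\tau(v)=\Lambda(v,K_v)$. Suppose both are nonnegative. The nonpositive case is the same with all signs reversed.

Both $\Delta(u,K_u)$ and $\Delta(v,K_v)$ are then nonnegative. If one is positive, the corresponding word has sign $1$, and $\tau(uv)=1$ by (6).

Otherwise both are $0$. Then $(uv)[K,m]=u[K_u,m]\,v[K_v,m]$ for all $m$, and these words are shorter than $uv$. If all their factors $u[K_u,m]$ and $v[K_v,m]$ are neutral, then induction gives $\tau(u)=\tau(v)=\tau(uv)=0$.

If not, take the largest $m$ at which one of the two factors is not neutral. Both factors at this level are nonnegative, because $\tau(u),\tau(v)\ge0$. By induction $(uv)[K,m]$ is positive, and the words at all higher levels are neutral. So $\tau(uv)=1$, and at least one of $\tau(u),\tau(v)$ is $1$. This proves the claim.

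By (S1), we may exchange $u$ and $v$. Three cases therefore suffice.

*Case 1: $h(u),h(v)\le1$.* By Lemma 4, none of $u,v,uv$ has a critical site. So (S2) is inherited from $S$.

*Case 2: $h(u),h(v)\ge1$.* If $K\ne\emptyset$, apply Lemma 6(a) and the claim. If $K$, $K(u)$ and $K(v)$ are all empty, (S2) is inherited from $S$. Otherwise $K=\emptyset$ and, say, $K(u)\neq\emptyset$. Lemma 6(b) then gives $K(v)=\emptyset$ and $h(v)>1$. Hence $\tau(v)=1$ and $\tau(uv)=\operatorname{sgn}h(uv)=1$, as required.

*Case 3: $h(v)<1<h(u)$.* Here $\tau(v)=-1$ by Lemma 4. So $\tau(u)\le0$, which forces $K(u)\ne\emptyset$. If $h(uv)<1$, then $\tau(uv)=-1$, as required. Otherwise apply Lemma 6(c) and the claim.

This proves Proposition 2. ∎

### 2.5 Proof of Theorem A

In a bi-ordered group, the sets $\{g>1\}$ and $\{g\le1\}$ are closed under products and conjugation. This gives the "if" direction.

Conversely, let $P$ be balanced, with sign function $\sigma$. Well-order $\Sigma$. Apply Proposition 2 successively to each $c\in\Sigma$, adjoining a new letter $\bar c$, and take unions at limit stages. Unions preserve the axioms, since each instance involves finitely many letters. We obtain a sign function $\tau$ on $(\Sigma\cup\bar\Sigma)^*$ that extends $\sigma$ and satisfies $\tau(c\bar c)=\tau(\bar cc)=0$ for all $c\in\Sigma$.

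Let $\pi$ be the homomorphism onto an ordered monoid $G$ given by Lemma 1. Then $\pi(c)$ and $\pi(\bar c)$ are mutually inverse, and these elements generate $G$. So $G$ is a bi-ordered group. The map $c\mapsto\pi(c)$ extends to a homomorphism $\varphi:F(\Sigma)\to G$ with $\varphi>1$ on $P$ and $\varphi<1$ on $\Sigma^+\setminus P$.

Finally, fix any bi-order on $F(\Sigma)$ and order $G\times F(\Sigma)$ lexicographically. Pulling this order back along the embedding $g\mapsto(\varphi(g),g)$ gives the required bi-order. ∎

## 3. Every wild property has switches

Let $\chi(w)$ be the player who wins a cycle labelled $w$. Thus $\chi(w)=0$ if $w\in Y$, and $\chi(w)=1$ otherwise.

An *arc* labelled by a nonempty word is a path spelling that word, whose interior vertices are fresh and have no other incident edges. Our plays never start at an interior vertex, so such a vertex is never the first to be repeated. Two arcs with the same endpoints create no parallel edges if at least one has length at least two.

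A *switch* consists of an arena $H$, two distinct vertices $v,t$ of $H$, and nonempty words $g,f,y$, such that:

- $v$ belongs to a player $i$, called the *keeper*, and $t$ belongs to Player $1-i$;
- $H$ has an arc from $t$ to $v$ labelled $y$;
- in the first-cycle game on $H$, the keeper loses from $v$ and wins from $t$.

The switch is *$L$-good* if $\chi(g^Lfy)=1-i$. In Section 4, $g^Lf$ will label a path from $v$ to $t$ outside $H$. The winner at $t$ will then depend on whether $v$ has already been visited.

**Proposition 7.** *If $Y$ is wild, there are a finite list of switches and a number $L_0$ such that, for every $L\ge L_0$, some switch on the list is $L$-good.*

*Proof.* We construct the list in three cases, and then show that $Y$ is tame if none of them applies.

**Case 1: $\chi(xy)\ne\chi(yx)$ for some nonempty words $x,y$.**

Put $\alpha_m=\chi((xy)^m)$ and $\beta_m=\chi((yx)^m)$. For any $k$ with $\alpha_k\ne\beta_k$, let $H_k$ consist of an arc $v\to t$ labelled $(xy)^{k-1}x$ and an arc $t\to v$ labelled $y$. Let the keeper be $\beta_k$, and take $g=xy$ and $f=x$.

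The cycle from $v$ is won by $\alpha_k$, and the cycle from $t$ by $\beta_k$. So $H_k$ is a switch. It is $L$-good exactly when $\alpha_{L+1}=\alpha_k$. Exchanging $x$ and $y$ in $H_1$ gives a switch $H_1'$ that is $L$-good exactly when $\beta_{L+1}=\beta_1$.

Put $H_1$ and $H_1'$ on the list. If some $k$ satisfies $(\alpha_k,\beta_k)=(\beta_1,\alpha_1)$, fix one such $k$ and add $H_k$. Whenever neither $H_1$ nor $H_1'$ is $L$-good, we have $(\alpha_{L+1},\beta_{L+1})=(\beta_1,\alpha_1)$. So the third switch exists and is $L$-good.

From now on, assume that $\chi$ is invariant under cyclic permutations.

**Case 2: there is a crossing.** A *crossing* consists of nonempty words $x_1,x_2,y_1,y_2$ such that
$$\chi(x_1y_1)=\chi(x_2y_2)\ne\chi(x_1y_2)=\chi(x_2y_1),$$
with $\max(|x_1|,|x_2|)\ge2$ and $\max(|y_1|,|y_2|)\ge2$.

Take arcs $v\to t$ labelled $x_1,x_2$ and arcs $t\to v$ labelled $y_1,y_2$. This is a matching game, as in [1, Proposition 1]: from either starting vertex, the player who chooses second determines the winner. So, with $g=f=x_1$ and $y=y_1$, it is a switch for either choice of keeper. For every $L$, one of these two switches is $L$-good.

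**Case 3: there are a word $w$ with $|w|\ge2$ and a number $k\ge2$ such that $\chi(w^m)\ne\chi(w)$ for all $m\ge k$.**

Write $w=xy$ with $x,y$ nonempty, and let $i=\chi(w)$. Arrange vertices $p_0,\dots,p_{2k-1}$ in a circle, with arcs in both directions between neighbours. Label an arc $x$ if it leaves a vertex of even index, and $y$ otherwise. Give $v=p_0$ to Player $i$ and all other vertices to Player $1-i$. Let $t=p_1$.

From $v$, Player $1-i$ continues around the circle in the direction the keeper chose. The cycle is labelled $w^k$, so the keeper loses.

From $t$, either Player $1-i$ reverses direction before reaching $v$, or the play reaches $v$ without a repetition and the keeper reverses direction there. In both cases the first cycle is labelled $xy$ or $yx$, so the keeper wins.

With $g=w$ and $f=x$, this switch is $L$-good for all $L\ge k-1$.

**If no case applies, $Y$ is tame.** Let $w=xy$ with $x,y$ nonempty. Suppose that the sequence $\chi(w),\chi(w^2),\dots$ changes value at least twice. Let the first change be from exponent $m$ to $m+1$, and the second from $m'$ to $m'+1$. Then
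$$x_1=w^{m-1}x,\qquad x_2=w^{m'-1}x,\qquad y_1=y,\qquad y_2=yw$$
is a crossing. If the sequence changes exactly once, Case 3 applies. Hence
$$\chi(w^m)=\chi(w)\qquad\text{for all }|w|\ge2,\ m\ge1. \tag{7}$$

Redefine $\chi$ on single letters by $\chi(a):=\chi(aa)$. This preserves cyclic invariance and creates no crossing. Now $\chi(uu)=\chi(u)$ for every nonempty $u$. It remains to show that $\chi(u)=\chi(u')=i$ implies $\chi(uu')=i$.

If $u$ or $u'$ has length at least two, a failure would give the crossing $x_1=y_1=u$, $x_2=y_2=u'$.

Suppose instead that $u=a$ and $u'=b$ are letters. The case just treated gives $\chi(aa\cdot b)=\chi(a\cdot bb)=i$. By cyclic invariance, $\chi(aba)=\chi(bab)=i$. Applying that case once more gives $\chi(ababab)=i$, and (7) yields $\chi(ab)=i$.

So the modified property is balanced, and $Y$ is tame. ∎

## 4. Lower bounds for every wild property

We place switches in the familiar variable-selection graph used for Geography [9]. The additional requirement is to control the labels of the long cycles, since $Y$ is arbitrary.

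### Frames

Let $Y$ be wild, and fix the list from Proposition 7. Let $N\ge1$ satisfy $2N\ge L_0$. Choose a $2N$-good switch $(H,v,t,g,f,y)$ from the list, with keeper $i$.

A *frame* is a finite directed graph whose vertices have owners and nonnegative integer depths, subject to the following conditions.

- Every arc increases depth by one.
- The vertices of depth at most $2N$ are exactly $q_j$, of depth $2j-2$ for $1\le j\le N+1$, and $v_{j,b}$, of depth $2j-1$ for $1\le j\le N$ and $b\in\{0,1\}$. The arcs among them are $q_j\to v_{j,b}\to q_{j+1}$.
- The sinks are exactly $2N$ vertices $t_{j,b}$, where $t_{j,b}$ has depth $2N+2j$.
- Each $v_{j,b}$ belongs to Player $i$, and each $t_{j,b}$ to Player $1-i$.

To turn a frame into an arena, label the arcs entering sinks by $f$ and all other arcs by $g$. For each $(j,b)$, attach a fresh copy of $H$, identifying $v$ with $v_{j,b}$ and $t$ with $t_{j,b}$. Plays start at $q_1$.

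Every frame path from $v_{j,b}$ to $t_{j,b}$ has $2N+1$ arcs. It is therefore labelled $g^{2N}f$, independently of $j$ and $b$.

**Lemma 8.** *Suppose that the play has so far used only frame arcs.*

- **(a)** *If it is at $v_{j,b}$ and the keeper moves into the attached copy of $H$, then Player $1-i$ can force a win.*
- **(b)** *If it is at $t_{j,b}$, then Player $1-i$ can force a win if $v_{j,b}$ has been visited. Otherwise Player $i$ can force a win.*

*Proof.* (a) No other vertex of this copy has been visited. Its only exit is at $v_{j,b}$, and a return there ends the game. So Player $1-i$ wins by following a winning strategy for $H$ from $v$.

(b) If $v_{j,b}$ has been visited, Player $1-i$ takes the arc labelled $y$. This closes a cycle labelled $g^{2N}fy$, which he wins because the switch is $2N$-good.

Otherwise, $t_{j,b}$ is the first vertex of this copy to be visited. The keeper owns the only exit. He can therefore stay in the copy and follow his winning strategy for $H$ from $t$. ∎

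It follows that the game has the same winner as the finite game on the frame, with the sinks evaluated by part (b).

A frame path from $q_1$ to $q_{N+1}$ selects bits $b_1,\dots,b_N$ by visiting the vertices $v_{j,b_j}$. For a player $p$, put
$$T_p(j,b)=\begin{cases}t_{j,b}&\text{if }p=1-i,\\ t_{j,1-b}&\text{if }p=i.\end{cases}$$
By Lemma 8(b),
$$\text{Player }p\text{ wins at }T_p(j,b)\iff b_j=b. \tag{8}$$

### Memory

**Proposition 9.** *If $Y$ is wild, there is $\varepsilon>0$ such that $\mu_0(n),\mu_1(n)\ge2^{\varepsilon n}$ for all sufficiently large $n$.*

*Proof.* Fix a player $p$, and give all the $q_j$ to his opponent. Complete the frame as follows. The opponent owns vertices $r_1=q_{N+1},r_2,\dots,r_N$, where $r_j$ has depth $2N+2j-2$. For $j<N$, a path of two arcs joins $r_j$ to $r_{j+1}$. Each $r_j$ also has an arc to a new vertex $s_j$ owned by $p$, and $s_j$ has arcs to $t_{j,0}$ and $t_{j,1}$.

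Player $p$ wins by moving from $s_j$ to $T_p(j,b_j)$. By (8), the other move loses.

Consider a Moore machine implementing any winning strategy for $p$. By Lemma 8(a), this strategy never leaves the frame at a vertex $v_{j,b}$ during the selection of the bits. So all $2^N$ frame paths to $q_{N+1}$ are consistent with it.

Suppose two of these paths reach $q_{N+1}$ in the same memory state. They differ in some bit $b_j$. If the opponent now moves to $s_j$, the machine makes the same choice after both paths. After one of them that choice loses, a contradiction.

So the machine has at least $2^N$ states. The list of switches is finite, so the arena has at most $CN$ vertices for a constant $C$ depending only on $Y$. Take $N=\lfloor n/C\rfloor$. ∎

### Complexity

**Proposition 10.** *If $Y$ is wild, then solving $\mathrm{FCG}(Y)$ over some fixed finite set of labels is PSPACE-hard under polynomial-time Turing reductions. If $Y$ is decidable in polynomial time, the reduction is many-one.*

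*Proof.* We reduce from the PSPACE-complete problem of evaluating a quantified Boolean formula $Q_1X_1\cdots Q_NX_N\,\psi$, where $\psi$ is a nonempty conjunction of nonempty clauses. By adding dummy variables, assume $2N\ge L_0$.

Give $q_j$ to Player 0 if $Q_j=\exists$, and to Player 1 otherwise. Give $q_{N+1}$ to Player 1. For each clause, add a vertex of Player 0 and an arc to it from $q_{N+1}$. For each literal "$X_j=b$" of the clause, add a fresh path of $2j-1$ arcs from the clause vertex to $T_0(j,b)$.

This is a frame of polynomial size. The players choose the variables in order, Player 1 chooses a clause, and Player 0 chooses one of its literals. By (8), Player 0 wins exactly when the formula is true. Only the finitely many labels occurring in the list of switches are used.

To carry out the reduction, we must find a $2N$-good switch on the fixed list. This requires a bounded number of membership tests for $Y$, on words of length $O(N)$. Each test is itself an instance of $\mathrm{FCG}(Y)$, on an arena consisting of one cycle. If $Y$ is decidable in polynomial time, the reduction performs these tests directly. ∎

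## 5. Proofs of Theorems B and C

**Proof of Theorem B.** The implications (3)⇒(4)⇒(5) are immediate. Proposition 9 gives (5)⇒(2), and Theorem A gives (2)⇒(1).

For (1)⇒(3), choose $\gamma>1$ in $F(U)$ and add two new labels $\top$ and $\bot$. Evaluate words over $U\cup\{\top,\bot\}$ in $F(U)$ by sending each letter of $U$ to itself, $\top$ to $\gamma$, and $\bot$ to $\gamma^{-1}$. The set $Y'$ of nonempty words of value greater than $1$ is balanced.

Given an arena, relabel each self-loop by $\top$ if its label belongs to $Y$, and by $\bot$ otherwise. A first cycle of length at least two contains no self-loop. Hence every play has the same winner in the original game for $Y$ as in the relabelled game for $Y'$. Theorem AR applies to the latter game. ∎

**Proof of Theorem C.** Hardness is Proposition 10. Now let $U$ be finite and $Y$ decidable in polynomial time. Membership in PSPACE follows by evaluating the game tree, whose depth is at most the number of vertices [1, Theorem 2].

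If $Y$ is tame, Theorem B shows that each of the following is equivalent to Player 0 winning from a given vertex:

- some memoryless strategy of Player 0 beats every memoryless strategy of Player 1;
- every memoryless strategy of Player 1 is beaten by some memoryless strategy of Player 0.

The winner of a pair of memoryless strategies is computable in polynomial time. The two statements therefore place the problem in $\Sigma_2^{\mathrm P}$ and in $\Pi_2^{\mathrm P}$, respectively. ∎

**Sharpness.** The exception for words of length one in Theorem B is needed: the property consisting of all one-letter words is tame but not balanced.

The bound $2^{\Omega(n)}$ is also the best that holds for all wild properties, up to the constant in the exponent. Over $\{0,1\}$, the property "the last label is $0$" is wild. In its games, the winner of any continuation depends only on the current vertex and the set of visited vertices, so $2^n$ memory states suffice.
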